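\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bg}{\boldsymbol\gamma}
\newcommand{\half}{\tfrac12}

\title{The Langlands-Shahidi method for covers of the symplectic group of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{Sz} Szpruch carried Shahidi's theory of local coefficients, \cite{Sh}, over to the double cover of $Sp_{2n}(F)$. He proved uniqueness of Whittaker models, defined $\gamma(\sigma\times\tau,s,\psi)$ as a quotient of two local coefficients, and showed in his Theorem E that this factor governs the reducibility of unitary parabolic induction. For the double cover these questions have since been treated in terms of Langlands parameters by Gan and Savin, \cite{GaS}.

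For a cover of degree $m>2$ Whittaker models are not unique, and the local coefficient is a matrix. Gao, Shahidi and Szpruch, \cite{GSS}, computed invariants of these matrices for principal series representations. For supercuspidal data the shape of the Plancherel measure and the Hecke algebras are known, \cite{FS}, \cite{HW}, but these works do not involve local coefficients. Kaplan, \cite{Ka}, constructed $\gamma$-factors by the doubling method, given representations of covers of general linear groups with certain unique models.

We extend the local part of Szpruch's theory to every degree $m$ and every residual characteristic $p$, including $p\mid m$. We replace the supercuspidal representation $\tau$ by a Speh representation attached to it. The local coefficient then turns out to be a scalar function times a constant matrix, whatever the Whittaker dimension of $\sigma$. This function satisfies the local functional equation and computes the Plancherel measure. All the proofs are local, whereas even for $m\le 2$ the functional equation is usually obtained by a global argument.

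\subsection{Main results}

Let $F$ be a finite extension of $\Q_p$ containing the $m$-th roots of unity. Let $q$ be the order of its residue field and $\psi$ a non-trivial character of $F$. Denote by $H_n$ the $m$-fold Matsumoto cover of $Sp_{2n}(F)$, by $G_r\subset H_r$ the inverse image of the Siegel Levi subgroup $GL_r(F)$, and put $\nu=|\det|$. All representations are smooth, and genuine for a fixed faithful character of $\mu_m$.

Let $\tau$ be an irreducible unitary supercuspidal representation of $G_r$. Let $s_\tau>0$ be the point where $\tau\times\tau\nu^{s}$ reduces, and let $Z_j(\tau)$ be the irreducible subrepresentation of
$$\tau\nu^{-(j-1)s_\tau/2}\times\tau\nu^{-(j-3)s_\tau/2}\times\dots\times\tau\nu^{(j-1)s_\tau/2}.$$

\medskip\noindent{\large\bf Theorem A.} The number $k=1/s_\tau$ is an integer. The representation $Z_j(\tau)$ is generic if and only if $j\le k$, and the Whittaker functional on $\cZ=Z_k(\tau)$ is unique up to a scalar. See Section \ref{uniq}.
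\medskip

Let $\sigma$ be any irreducible $\psi$-generic representation of $H_n$, and let $\Wh(\sigma)$ be the dual of its space of Whittaker functionals. Write $\one$ for the genuine character of $H_0=\mu_m$. By Theorem A the local coefficient $C(s,\cZ,\sigma)$ is an endomorphism of $\Wh(\sigma)$ and $C(s,\cZ,\one)$ is a scalar. We define
\begin{equation}\label{defgamma}
\bg(\sigma\times\tau,s)=\frac{C\bigl(s+\frac{k-1}{2k},\cZ,\sigma\bigr)}{C\bigl(s+\frac{k-1}{2k},\cZ,\one\bigr)}.
\end{equation}
Let $\tau^*$ be the conjugate of $\tau$ by the Siegel Weyl element, and let $\mu(s,\tau,\sigma)$ be the Plancherel measure of $\tau\nu^s\rtimes\sigma$. Normalizations are fixed in Section \ref{def}. Our principal result is the following.

\medskip\noindent{\large\bf Theorem B.} For all $m$, $p$, $\tau$ and $\sigma$ as above:
\begin{enumerate}
\item $\bg(\sigma\times\tau,s)=\gamma(\sigma\times\tau,s)\,A$, where $\gamma(\sigma\times\tau,s)$ is a scalar rational function of $q^{-s}$ and $A$ is an invertible operator independent of $s$.
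\item $\bg(\sigma\times\tau,s)\,\bg(\sigma\times\tau^*,\frac1k-s)=1$.
\item $\displaystyle\frac{\mu(s,\tau,\sigma)}{\mu(s,\tau,\one)}=\bg(\sigma\times\tau,s)\,\bg(\sigma\times\tau^*,-s)=\frac{\gamma(\sigma\times\tau,s)}{\gamma(\sigma\times\tau,s+\frac1k)}.$
\end{enumerate}
The last identity determines $\gamma(\sigma\times\tau,s)$, including its exponential factor, up to a constant. See Section \ref{basic}.

\medskip\noindent{\large\bf Theorem C.} Assume in addition that $\sigma$ is supercuspidal.
\begin{enumerate}
\item Let $\tau_1,\dots,\tau_t$ be irreducible unitary supercuspidal representations of $G_{r_1},\dots,G_{r_t}$. Then $\tau_1\times\dots\times\tau_t\rtimes\sigma$ is reducible if and only if, for some $i$, $\tau_i\simeq\tau_i^*$ and $\gamma(\sigma\times\tau_i,s)^2\mu(s,\tau_i,\one)$ does not vanish at $s=0$.
\item Let $\tau\simeq\tau^*$. Let $a,b\ge0$ be the real points of reducibility of $\tau\nu^s\rtimes\sigma$ and $\tau\nu^s\rtimes\one$. Then $a\equiv\pm b \pmod{\frac1k\Z}$.
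\end{enumerate}
See Section \ref{irr}.
\medskip

For $m=2$ we have $k=1$ and $\cZ=\tau$, so \eqref{defgamma} is Szpruch's definition. By his formula for $\mu(s,\tau,\one)$ in terms of the symmetric square $\gamma$-factor, the first part of Theorem C is then his Theorem E.

Two points remain open. We do not prove that the constant operator $A$ is a scalar when $\dim\Wh(\sigma)>1$. Also, for $m>2$ we do not identify $C(s,\cZ,\one)$ with Artin factors.

\subsection{An outline of the paper}

Section \ref{not} collects known facts. Section \ref{uniq} proves Theorem A, a local form of a conjecture of Suzuki, \cite{Su}, which goes back to the exceptional representations of \cite{KP}. For $p\nmid m$ it can be obtained from the Whittaker dimensions computed by Zou, \cite{Zo}; see also \cite{GWZ}. We determine $k$ by adapting Bernstein's argument on derivatives of unitary representations, \cite{Be}. For the uniqueness we pass between two degenerate Whittaker models of $Z_{2k}(\tau)$ in two ways. One of them uses the transition to the Shalika model, studied for linear groups by Lapid and Mao, \cite{LM}.

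The local coefficient is defined in Section \ref{def}. The idea of pairing $\sigma$ with a representation that has a unique model comes from integral representations; see \cite{Su} and \cite{Ka}. In Section \ref{basic} we induce from the first non-generic representation, $Z_{k+1}(\tau)$, and compute the intertwining operator on a Fourier-Jacobi module. This gives a difference equation for the local coefficient. The computation is modelled on the descent of Ginzburg, Rallis and Soudry, \cite{GRS}, and on an identity of Ginzburg and Soudry, \cite{GiS}, for Siegel Eisenstein series with $m\le2$. Section \ref{irr} deduces Theorem C.

\section{General notations}\label{not}

\subsection{The covering groups}

The cover splits canonically over unipotent subgroups, compatibly with conjugation. The inverse images of the symplectic groups of two mutually orthogonal non-degenerate subspaces commute. An isometry of symplectic spaces lifts uniquely to their covers, since symplectic groups are perfect. Hence the blocks of a Levi subgroup commute and are canonically identified with groups $G_r$ and $H_n$. Normalized induction is written $\times$ and $\rtimes$.

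We use the geometric lemma, the theory of derivatives of \cite{BZ}, and the rationality and factorization of intertwining operators. For covers see \cite{KS}, \cite{GWZ} and \cite{Li}. We write $\Wh(\pi)$ for the coinvariants of $\pi$ under a generic character of a maximal unipotent subgroup. This space is finite dimensional for irreducible $\pi$, \cite{Pa}. By heredity, \cite{Ba}, the Whittaker space of an induced representation is the tensor product of those of the inducing factors. For $G_r$ its dimension does not depend on the generic character.

For basis vectors $a,b$ we denote by $(a,b)$ the root subgroup whose elements send $b$ to $b+ta$, $t\in F$. In a symplectic group they also carry the entry forced by the form. We give $(a,b)$ the $\psi$-self-dual measure $dt$, and use product measures on unipotent groups.

\subsection{Segment representations}

We need the following facts from the classification of Kaplan, Lapid and Zou, \cite{KLZ}. It is written for Kazhdan-Patterson covers, and it is noted there that it holds for the covers $G_r$; see also Section 1.2 of \cite{GWZ}. Write $Z_j=Z_j(\tau)$.

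\begin{itemize}
\item[(Z1)] There is $s_\tau>0$ such that, for real $t$, $\tau\times\tau\nu^t$ is reducible exactly when $t=\pm s_\tau$.
\item[(Z2)] The normalized Jacquet module of $Z_j$ of type $(ri,r(j-i))$ is $Z_i\nu^{-(j-i)s_\tau/2}\otimes Z_{j-i}\nu^{is_\tau/2}$. Its Jacquet modules along the other standard maximal parabolic subgroups vanish.
\item[(Z3)] The product of the representations attached to two unlinked segments is irreducible. For linked segments, it has as a subquotient the product attached to their union and intersection.
\end{itemize}

\begin{lem}\label{unitary} Every $Z_j$ is unitarizable.\end{lem}

\begin{proof} This is the usual complementary series argument. Each $Z_j$ is Hermitian, and $Z_0$, $Z_1$ are unitary. Assume that $Z_j$ is unitary. For $0\le t<s_\tau/2$ the representations $Z_j\nu^t\times Z_j\nu^{-t}$ are irreducible and Hermitian, hence unitary by continuity. So the irreducible subquotients at $t=s_\tau/2$ are unitary. By (Z3) one of them is $Z_{j+1}\times Z_{j-1}$. Its invariant Hermitian form is induced from forms on the two factors, which must therefore be definite.
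\end{proof}

\subsection{Exchange of roots}

Let $\Pi$ be a representation and $R$ a unipotent subgroup with a character $\psi$. Denote by $\Pi_R$ the $(R,\psi)$-coinvariants. Denote by $\cL(R)$ the space of linear maps $\ell$ from $\Pi$ to a given vector space with $\ell(uv)=\psi(u)\ell(v)$ for $u\in R$. For a subgroup $Y$ put
$$\ell^Y(v)=\int_Y\ell(yv)\,dy.$$
The following lemma is a form of the Stone-von Neumann theorem; see \cite{GRS}.

\begin{lem}\label{exchange} Let $X,Y$ be vector subgroups that normalize $(R,\psi)$. Assume that $[X,Y]\subset R$ and that $\psi([x,y])$ is a perfect pairing, for which the measures are dual. Extend $\psi$ trivially to $X$ and to $Y$. For $\ell\in\cL(RX)$ the function $y\mapsto\ell(yv)$ has compact support, bounded in terms of an open subgroup fixing $v$. The map $\ell\mapsto\ell^Y$ is a bijection $\cL(RX)\to\cL(RY)$, with inverse $\ell\mapsto\ell^X$.
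\end{lem}

\section{Uniqueness of Whittaker model}\label{uniq}

Let $E$ have a basis $(e_i)$ and let $L$ have a basis $f_1,\dots,f_d$. We work in the cover of $GL(E\oplus L)$. Let $U_E$ and $U_L$ be the upper unipotent subgroups of $GL(E)$ and $GL(L)$, with the character $\psi(\sum u_{i,i+1})$. Put
$$X_j=\prod_i(e_i,f_j),\quad Y_j=\prod_i(f_j,e_i),\quad X=X_1\cdots X_d,\quad Y=Y_1\cdots Y_d,$$
$$Y'=Y_1\cdots Y_{d-1},\qquad R_j=U_L\,Y_1\cdots Y_{j-1}\,X_{j+1}\cdots X_d\quad(1\le j\le d).$$
The character $\psi$ is always trivial on the $X_j$ and $Y_j$.

The space $\Pi_{R_1}$ is a representation of the inverse image of the mirabolic group $GL(E)X_1$. Twisted by $\nu^{-(d-1)/2}$, it is $(\Phi^-)^{d-1}\Pi$ in the notation of \cite{BZ}. Therefore
\begin{equation}\label{drop}
X_1\text{ acts trivially on }\Pi_{R_1}\text{ if the derivatives of $\Pi$ of order $>d$ vanish.}
\end{equation}

\subsection{The generic segments}

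\begin{lem}\label{integer} The number $k=1/s_\tau$ is an integer, and $Z_j$ is generic exactly when $j\le k$.\end{lem}

\begin{proof} Being supercuspidal, $Z_1$ is generic. By heredity, if $Z_j$ is not generic then neither is $Z_{j+1}$. So it suffices to show that if $Z_j$ is generic then $js_\tau\le1$, with equality if $Z_{j+1}$ is not generic.

Take $\Pi=Z_{j+1}$, $\dim E=r$, $d=rj$, and put $\mathcal X=\Pi_{R_1}\otimes\nu^{-(d-1)/2}$. The functor $\Phi^-$ preserves unitarizability, because a representation of a mirabolic group contains the compact induction of its image under $\Phi^-$. By Lemma \ref{unitary}, $\mathcal X$ has an invariant inner product. By (Z2),
$$\mathcal X_{X_1}=\tau\nu^{(1-js_\tau)/2}\otimes\Wh(Z_j)\ne0.$$
Let $z$ be a central element of $G_r$ with $\nu(z)<1$. It acts on this quotient by a scalar $\alpha$ with $|\alpha|=\nu(z)^{(1-js_\tau)/2}$.

Fix a lattice $\Lambda\subset X_1$ and let $\epsilon_i$ be the projection on the vectors fixed by $z^{-i}\Lambda z^i$. These orthogonal projections decrease with $i$, and $\epsilon_iz=z\epsilon_{i+1}$. Take $v\in\mathcal X$ with non-zero image in $\mathcal X_{X_1}$. Then $\epsilon_iv\neq0$ for all $i$, while $\epsilon_i(zv-\alpha v)=0$ for large $i$. Hence
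$$|\alpha|\,\|\epsilon_iv\|=\|\epsilon_{i+1}v\|\le\|\epsilon_iv\|,$$
and $js_\tau\le1$. If $Z_{j+1}$ is not generic then $\mathcal X=\mathcal X_{X_1}$ by \eqref{drop} and (Z2). In that case $|\alpha|=1$, so $js_\tau=1$.
\end{proof}

From now on $d=rk$.

\begin{lem}\label{leftright} Let $\Pi=Z_j$ with $j>k$. Then $\cL(U_LX)=\cL(R_1)$ and $\cL(U_LY)=\cL(R_d)$. For $\ell\in\cL(U_LX)$ the function $y\mapsto\ell(yv)$ is compactly supported on $Y'$. The map $\ell\mapsto\ell^{Y'}$ is a bijection $\cL(U_LX)\to\cL(U_LY)$. It comes from an isomorphism $\Pi_{U_LY}\to\Pi_{U_LX}$ which commutes with the cover of $GL(E)$ up to a real power of $\nu$.
\end{lem}

\begin{proof} By (Z2) and Lemma \ref{integer}, the derivatives of $\Pi$ of order $>d$ vanish, whether they are taken in the last or in the first coordinates. The two equalities follow from \eqref{drop} and its mirror image.

Let $y=y_1\cdots y_{d-1}\in Y'$ and $x\in X_d$. Then $\ell(yxv)=\psi([y_{d-1},x])\ell(yv)$. Taking $x$ in a subgroup that fixes $v$, we see that $y_{d-1}$ is bounded on the support. So only finitely many vectors $y_{d-1}v$ occur. For each of them repeat the argument with $X_{d-1}$, and so on. This proves compactness of the support.

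Lemma \ref{exchange} applies to $X_{i+1}$ and $Y_i$, which are paired by the simple root $(f_i,f_{i+1})$. It gives bijections $\cL(R_i)\to\cL(R_{i+1})$ whose composite is $\ell\mapsto\ell^{Y'}$. They are natural in the target vector space, so they come from isomorphisms of coinvariants. Finally, $GL(E)$ normalizes all the groups and characters involved.
\end{proof}

\subsection{Proof of Theorem A}

It remains to prove that $\mathcal W=\Wh(\cZ)^*$ is one dimensional. Take $\Pi=Z_{2k}$, so that $\dim E=d$, and use scalar valued functionals. By (Z2) both $\Pi_X$ and $\Pi_Y$ are twists of $\cZ\otimes\cZ$. Thus
$$\cL(U_EU_LX)=\mathcal W\otimes\mathcal W,\qquad\cL(U_EU_LY)=\mathcal W\otimes\mathcal W,$$
where in both cases the first factor belongs to $E$. We have two maps from the first space to the second.

The first is $\ell\mapsto\ell^{Y'}$. As representations of the cover of $GL(E)$, both $\Pi_{U_LX}$ and $\Pi_{U_LY}$ are twists of $\cZ\otimes\Wh(\cZ)$. By Lemma \ref{leftright} and Schur's lemma this map is $1\otimes g$ for some $g\in GL(\mathcal W)$.

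The second is $\ell\mapsto\ell\circ w$, where $w$ lifts the map $e_i\mapsto f_i$, $f_i\mapsto-e_i$. Conjugation by $w$ interchanges the two copies of $G_d$. By Schur's lemma this map is a non-zero multiple of the flip $\lambda_1\otimes\lambda_2\mapsto\lambda_2\otimes\lambda_1$.

We shall show that the two maps are proportional. The flip has the form $1\otimes g$ only if $\dim\mathcal W=1$, so this will finish the proof.

Consider the functions $c:\{1,\dots,d\}\to\{1,\dots,d\}$ with $c(i+1)-c(i)\in\{0,1\}$. Let $R(c)$ be generated by
$$U_E,\qquad U_L,\qquad(e_i,f_j)\ \text{for } j>c(i),\qquad(f_j,e_i)\ \text{for } j<c(i).$$
These roots form a closed set in which no simple root of $U_E$ or $U_L$ is a sum of two others. So $\psi$ is a character of $R(c)$.

Suppose that two such functions $c,c'$ differ only in that $c(i)=j$ and $c'(i)=j+1$. Put $R=R(c)\cap R(c')$. Then $R(c)=R\cdot(e_i,f_{j+1})$ and $R(c')=R\cdot(f_j,e_i)$. We have $c(i')>j$ for $i'>i$ and $c(i')\le j$ for $i'<i$. Hence neither of the two extra roots is a sum of two roots of its group, and $R$ is normal in both groups. The extra roots are paired by $(f_j,f_{j+1})$. By Lemma \ref{exchange}, integration over $(f_j,e_i)$ is a bijection $\cL(R(c))\to\cL(R(c'))$, with inverse the integration over $(e_i,f_{j+1})$.

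Whenever $c\le c'$ one can pass from $c$ to $c'$ by such steps: among the $i$ with $c(i)<c'(i)$, raise $c$ at one where $2c(i)-i$ is minimal. Apply this to $c_1\le c_2\le c_3$, where $c_1(i)=1$, $c_2(i)=i$ and $c_3(i)=d$. We get bijections
$$\cL(U_EU_LX)=\cL(R(c_1))\xrightarrow{\ B_1\ }\cL(R(c_2))\xrightarrow{\ B_2\ }\cL(R(c_3))=\cL(U_EU_LY).$$
Every root subgroup of $Y'$ is integrated over exactly once. By the compactness of support in Lemma \ref{leftright} the order of integration is immaterial. So $B_2B_1\ell=\ell^{Y'}$ and $B_1\ell=\ell^{Y^+}$, where $Y^+=\prod_{j<i}(f_j,e_i)$. The inverse of $B_2$ is an iterated integral over $X^+=\prod_{i<j}(e_i,f_j)$. Since $wX^+w^{-1}=Y^+$,
$$B_2^{-1}(\ell\circ w)=(B_1\ell)\circ w.$$

Let $SL_2(F)$ act in the same way on all the planes $\langle e_i,f_i\rangle$. It normalizes $R(c_2)$ and its character. So its inverse image acts smoothly on $\Pi_{R(c_2)}$, which has finite dimension $(\dim\mathcal W)^2$. The kernel of this action is open and normal, hence contains all the unipotent elements. It follows that $w$ acts by a scalar $\zeta$. Therefore $\ell\circ w=\zeta B_2B_1\ell=\zeta\,\ell^{Y'}$. \qed

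\section{Definition of the local coefficient}\label{def}

Let $\sigma$ be an irreducible $\psi$-generic representation of $H_n$, the cover of $Sp(W_\sigma)$. Put $V=\Wh(\sigma)$ and let $\mathrm{pr}:\sigma\to V$ be the projection. Let $L$ be a vector space, for the moment of any dimension $d$, and put
$$W_0=L\oplus W_\sigma\oplus L^*,\qquad l=d+n.$$
Choose a basis $f_1,\dots,f_{2l}$ adapted to this decomposition, with $\langle f_i,f_{2l+1-i}\rangle=1$ for $i\le l$. The upper unipotent group $U_0$ carries the character $\psi(\sum_{i\le l}u_{i,i+1})$. Let $P_0$ be the stabilizer of $L$. The unipotent radical of a parabolic subgroup $P$ is denoted by $N_P$.

Fix $w_L$ in the cover of $Sp(L\oplus L^*)$, independently of $n$, lifting the map $f_j\mapsto f_{2l-d+j}\mapsto-f_j$ $(j\le d)$. For an irreducible representation $\pi$ of $G_d$ put $\pi^*(g)=\pi(w_Lgw_L^{-1})$. Since $w_L^2$ is central in that cover, $\pi^{**}=\pi$. The operation $*$ inverts $\nu$ and reverses products. So $s_{\tau^*}=s_\tau$ and $Z_j(\tau)^*\simeq Z_j(\tau^*)$.

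Put $I(s,\pi)=\pi\nu^s\rtimes\sigma$. Define $M(s,\pi):I(s,\pi)\to I(-s,\pi^*)$ and the Plancherel measure by
$$M(s,\pi)f(g)=\int_{N_{P_0}}f(w_Lug)\,du,\qquad M(-s,\pi^*)M(s,\pi)=\mu(s,\pi,\sigma)^{-1}.$$
The factorization of intertwining operators shows that for $\pi\subset\tau\nu^{t_1}\times\dots\times\tau\nu^{t_j}$,
\begin{equation}\label{mult}
\frac{\mu(s,\pi,\sigma)}{\mu(s,\pi,\one)}=\prod_{i=1}^j\rho(s+t_i),\qquad\text{where}\quad\rho(s)=\frac{\mu(s,\tau,\sigma)}{\mu(s,\tau,\one)}.
\end{equation}
Indeed, the factors coming from pairs of general linear blocks cancel in the quotient.

Now assume that $\dim\Wh(\pi)=1$, and fix non-zero $\psi^{-1}$-Whittaker functionals $\lambda_\pi$ and $\lambda_{\pi^*}$. The Jacquet integral
$$\Omega(s,\pi)f=\int_{N_{P_0}}(\lambda_\pi\otimes\mathrm{pr})f(w_Lu)\,\psi^{-1}(u)\,du$$
stabilizes on large compact subgroups and induces an isomorphism $\Wh(I(s,\pi))\simeq V$ for all $s$; see \cite{Ba}, \cite{GSS}. The local coefficient $C(s,\pi,\sigma)\in\End(V)$ is defined by
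\begin{equation}\label{lc}
\Omega(s,\pi)=C(s,\pi,\sigma)\,\Omega(-s,\pi^*)\,M(s,\pi).
\end{equation}
It is rational in $q^{-s}$. Applying \eqref{lc} twice gives
\begin{equation}\label{first}
C(s,\pi,\sigma)\,C(-s,\pi^*,\sigma)=\mu(s,\pi,\sigma).
\end{equation}

\section{Basic properties of $\gamma(\sigma\times\tau,s)$}\label{basic}

Our aim is a second relation of the shape \eqref{first}, with shifted arguments. We write $\doteq$ for equality up to a non-zero constant that is independent of $s$, $n$ and $\sigma$. Put
$$h=\frac1{2k},\qquad Z=Z_{k+1}(\tau),\qquad\dim L=d=rk,\qquad\dim E=r.$$
We work in the cover of $Sp(E\oplus W_0\oplus E^*)$. Let $P$ and $Q$ be the stabilizers of $E\oplus L$ and $E$. Define $X_j$ and $Y_j$ as before, now for $1\le j\le2l$. Let $S$ be the unipotent radical of the stabilizer of $E$ in $Sp(E\oplus E^*)$. Then $N_Q=SX_1\cdots X_{2l}$. Put
$$N_Q'=SX_2\cdots X_{2l}.$$
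The character $\psi$ is that of $U_0$, extended trivially to $S$, the $X_j$ and the $Y_j$.

Let $w_E$ be the analog of $w_L$ for $E$. It commutes with the cover of $Sp(W_0)$, and $w_E^{-1}Y_jw_E=X_{2l+1-j}$. We use $w=w_Lw_E$ to define $Z^*$ and the intertwining operators
$$M:I(s,Z)\to I(-s,Z^*),\qquad M^*:I(-s,Z^*)\to I(s,Z).$$
Since $w$ differs from $w_{E\oplus L}$ by an element of $G_{r+d}$, we have $M^*M\doteq\mu(s,Z,\sigma)^{-1}$.

Let $\Pi$ be one of the representations $I(t,Z)$, $I(t,Z^*)$. We say that a linear map $\ell:\Pi\to\tau\otimes V$ has {\it type} $(s,\tau)$ if $\ell\in\cL(U_0N_Q)$ and
$$\ell(gv)=\delta_Q(g)^{1/2}\nu(g)^{s-1/2}\tau(g)\ell(v)$$
for $g$ in the cover of $GL(E)$. Note that $\tau$ and $\tau^*$ act on the same space.

\subsection{A partial intertwining operator}

\begin{lem}\label{iota} For $s$ outside a discrete set there are linear operators, denoted $\iota$, from maps of type $(s,\tau)$ to maps of type $(-s,\tau^*)$ and back, with the following properties.
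\begin{enumerate}
\item $\iota$ commutes with $\End(V)$ and with homomorphisms between the representations $\Pi$. It takes holomorphic families of maps to meromorphic families.
\item $\iota\iota\ell=\mu'(s)^{-1}\ell$, where $\mu'$ is a non-zero rational function independent of $n$ and $\sigma$.
\item For $\mathrm{Re}(s)\gg0$ we have $\iota\ell(v)\doteq\int_{N_Q'}\ell(w_Euv)\,du$, as an iterated integral.
\end{enumerate}
\end{lem}

\begin{proof} For $1\le j\le l$ put
$$R_j=U_0\,S\,Y_1\cdots Y_{j-1}\,X_{j+1}\cdots X_{2l}.$$
These are unipotent groups on which $\psi$ is a character, and $R_1=U_0N_Q'$.

We first claim that $X_1$ acts trivially on $\Pi_{R_1}$. This space is a representation of the inverse image of the mirabolic group $GL(E)X_1$. Its derivatives of order $>1$ are obtained as follows: take the Jacquet module of $\Pi$ with Levi subgroup of type $GL_i\times Sp_{2(l+r-i)}$, $0\le i<r$, and then the Whittaker coinvariants of the symplectic factor. Since $i<r$, (Z2) and the geometric lemma show that this factor only carries representations induced from a twist of $Z$ or $Z^*$ and a representation of a smaller symplectic cover. These are not generic, by Theorem A and heredity. This proves the claim. Hence $\cL(U_0N_Q)=\cL(R_1)$.

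For $j<l$ Lemma \ref{exchange} applies to $R_j\cap R_{j+1}$, $X_{j+1}$ and $Y_j$. We obtain a bijection
$$\cL(R_1)\to\cL(R_l),\qquad\ell\mapsto\ell^\flat=\ell^{Y_1\cdots Y_{l-1}},$$
whose inverse is the iterated integral over $X_l,\dots,X_2$. Each integration over a $Y_j$ multiplies the character of $GL(E)$ by $\nu^{-1}$, and $\delta_Q=\nu^{2l+r+1}$. So $\ell$ has type $(s,\tau)$ if and only if
\begin{equation}\label{weight}
\ell^\flat(gv)=\nu(g)^{s+\frac12+\frac{r+1}2}\,\tau(g)\,\ell^\flat(v).
\end{equation}

Write $R_l=R'X_{l+1}S$, where $R'=U_0\,Y_1\cdots Y_{l-1}\,X_{l+2}\cdots X_{2l}$. The pair $(R',\psi)$ is normalized by $Sp(E\oplus E^*)$, $Y_l$ and $X_{l+1}$. The last two groups act on $\Pi_{R'}$ through the Heisenberg group of $E\oplus E^*$, with a non-trivial central character. By the Stone-von Neumann theorem,
$$\Pi_{R'}\simeq\omega\otimes\cF,$$
functorially in $\Pi$. Here $\omega$ is the Weil representation on $C_c^\infty(Y_l)$. The multiplicity space $\cF$ is a smooth representation of $H'$, the fibre product of $H_r$ with the metaplectic double cover.

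The $X_{l+1}$-coinvariants of $\omega$ are given by $\phi\mapsto\phi(0)$. This functional is $S$-invariant. The cover of $GL(E)$ acts on it by $\chi\nu^{1/2}$, where $\chi$ is the character defined by the Weil index, which is fixed by $w_E$. Let $I'(s,\tau)$ be the representation of $H'$ induced from $\tau\chi^{-1}\nu^s$. By \eqref{weight} and Frobenius reciprocity, the formula
$$\ell^\flat(\phi\otimes\xi)=\phi(0)\,(T\xi)(1)$$
defines a bijection between maps $\ell$ of type $(s,\tau)$ and $H'$-maps $T:\cF\to I'(s,\tau)\otimes V$.

Let $M'(s):I'(s,\tau)\to I'(-s,\tau^*)$ be the intertwining operator attached to a fixed lift of $w_E$. Define $\iota\ell$ to be the map that corresponds to $M'(s)T$, and define $\iota$ in the other direction in the same way. Then (2) holds, with $\mu'$ the Plancherel measure of $I'(s,\tau)$. The first assertion of (1) is clear. For the second, note that on the vectors fixed by a given open subgroup the passage between $\ell$ and $T$ involves only finite sums of translates, which do not depend on $s$.

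To prove (3), let $u\in S$. Fourier inversion in $\omega$ gives
$$\int_{X_{l+1}}\ell^\flat\bigl(w_Exu(\phi\otimes\xi)\bigr)\,dx\doteq\phi(0)\,(T\xi)(w_Eu).$$
For $\mathrm{Re}(s)\gg0$ the integral of the right side over $S$ converges to $(\iota\ell)^\flat(\phi\otimes\xi)$. Now insert the definition of $\ell^\flat$, move $Y_1,\dots,Y_{l-1}$ across $w_E$, and invert $\flat$. The result is
$$\iota\ell(v)\doteq\int\ell(w_E\,x_{2l}\cdots x_{l+2}\;x_{l+1}\,u\;x_l\cdots x_2\,v),$$
where $x_j\in X_j$ and $u\in S$ are integrated from left to right.
\end{proof}

\subsection{Comparison with the full intertwining operator}

Let $X$ and $Y$ be the subgroups of $GL(E\oplus L)$ from Section \ref{uniq}. By (Z2) the normalized Jacquet modules of $Z$ along $X$ and $Y$ are
$$\tau\nu^{-1/2}\otimes\cZ\nu^{h}\qquad\text{and}\qquad\tau\nu^{1/2}\otimes\cZ\nu^{-h},$$
where the first factor belongs to $E$. Let $p_+,p_-:Z\to\tau\otimes\cZ$ be the corresponding projections. Since $wXw^{-1}=Y$, their roles are reversed for $Z^*$. Define
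$$\ell_s(f)=\Omega(s+h,\cZ)\bigl(p_+f|_{H_l}\bigr),\qquad\ell^*_{-s}(f)=\Omega(-s+h,\cZ^*)\bigl(p_-f|_{H_l}\bigr),$$
where $H_l$ is the cover of $Sp(W_0)$. Then $\ell_s$ has type $(s,\tau)$ on $I(s,Z)$, and $\ell^*_{-s}$ has type $(-s,\tau^*)$ on $I(-s,Z^*)$. Both maps are surjective and holomorphic in $s$.

\begin{lem}\label{key} We have
$$\iota\ell_s\doteq C(s-h,\cZ,\sigma)\,\ell^*_{-s}M,\qquad\iota\ell^*_{-s}\doteq C(-s-h,\cZ^*,\sigma)\,\ell_sM^*.$$
\end{lem}

\begin{proof} By symmetry and meromorphic continuation it suffices to prove the first identity for $\mathrm{Re}(s)\gg0$. Denote its right side by $\ell_-$. Both sides have type $(-s,\tau^*)$. Let $I_0\subset I(s,Z)$ be the space of sections supported on the open cell $PwN_P$. For $f\in I_0$, the function $u\mapsto f(wu)$ is an arbitrary element of $C_c^\infty(N_P)\otimes Z\otimes\sigma$. Put $\lambda=1\otimes\lambda_\cZ\otimes\mathrm{pr}$.

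{\it Step 1: the map $\ell_-$ on $I_0$.} For $g\in H_l$ put
$$\Phi f(g)=\int_{SX_1\cdots X_{2l-d}}p_-f(w_Eug)\,du.$$
This is the integral attached to the open $(P,Q)$ double coset in the geometric lemma, and $\Phi f\in\tau\otimes I(s-h,\cZ)$. Conjugation by $w_L^{-1}$ takes the domain of integration to $SX_{d+1}\cdots X_{2l}=N_P\cap N_Q$. Moreover $N_P=(N_P\cap N_Q)N_{P_0}$. By Fubini's theorem,
$$p_-(Mf)|_{H_l}=M(s-h,\cZ)\,\Phi f.$$
So \eqref{lc} gives $\ell_-(f)=\Omega(s-h,\cZ)\Phi f$. For $f\in I_0$ this reads
\begin{equation}\label{open}
\ell_-(f)=\int_{N_P}\lambda p_-f(wu)\,\psi^{-1}(u)\,du.
\end{equation}
In particular $\ell_-$ maps $I_0$ onto $\tau\otimes V$.

{\it Step 2: a map of type $(-s,\tau^*)$ is determined by its restriction to $I_0$.} Apply the geometric lemma to the Jacquet module of $I(s,Z)$ along $Q$. By (Z2) there are at most three terms. In one of them the whole of $Z$ remains on the symplectic factor, and this term has no Whittaker coinvariants. The other two are
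$$\tau\nu^{s-1/2}\otimes I(s+h,\cZ)\qquad\text{and}\qquad\tau^*\nu^{-s-1/2}\otimes I(s-h,\cZ).$$
Their central exponents differ, and $\Wh(I(s-h,\cZ))\simeq V$. Hence the maps of type $(-s,\tau^*)$ form a space of dimension at most $(\dim V)^2$. By Step 1 they are exactly the maps $B\ell_-$ with $B\in\End(V)$, and $B$ is determined by the restriction to $I_0$.

{\it Step 3: the map $\iota\ell_s$ on $I_0$.} By Lemma \ref{iota}(3),
$$\iota\ell_s(f)\doteq\int_{N_Q'}\int_{N_{P_0}}\lambda p_+f(wu_0u)\,\psi^{-1}(u_0)\,du_0\,du.$$
We have $N_{P_0}N_Q'=X_2\cdots X_d\,N_P$. For $j\le d$ we have $wX_jw^{-1}=Y_{d+1-j}$, so $w$ conjugates $X_2\cdots X_d$ to $Y'=Y_1\cdots Y_{d-1}$. Therefore
$$\iota\ell_s(f)\doteq\int_{N_P}\int_{Y'}\lambda p_+\bigl(Z(y)f(wu)\bigr)\,dy\;\psi^{-1}(u)\,du.$$
The rearrangement is legitimate for $f\in I_0$. Indeed, $f(wu)$ is compactly supported and takes finitely many values, so by Lemma \ref{leftright} the integrand is compactly supported on $Y'\times N_P$.

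Apply Lemma \ref{leftright}, with $\psi^{-1}$ in place of $\psi$, to $(1\otimes\lambda_\cZ)p_+$. Its integral over $Y'$ is a non-zero map $Z_{U_LY}\to\tau$, which is $G_r$-equivariant up to a real power of $\nu$. By Theorem A, $Z_{U_LY}$ is a twist of $\tau$ by a real power of $\nu$. So this map is a non-zero multiple of $(1\otimes\lambda_\cZ)p_-$, and the multiple does not depend on $s$, $n$ or $\sigma$. Comparing with \eqref{open} we get $\iota\ell_s\doteq\ell_-$ on $I_0$. Step 2 completes the proof.
\end{proof}

\begin{cor}\label{second} $C(s-h,\cZ,\sigma)\,C(-s-h,\cZ^*,\sigma)\doteq\mu(s,Z,\sigma)\,\mu'(s)^{-1}$.\end{cor}

\begin{proof} By Lemmas \ref{iota} and \ref{key},
\begin{align*}
\mu'(s)^{-1}\ell_s=\iota\iota\ell_s&\doteq C(s-h,\cZ,\sigma)\,(\iota\ell^*_{-s})M\\
&\doteq C(s-h,\cZ,\sigma)\,C(-s-h,\cZ^*,\sigma)\,\ell_sM^*M.
\end{align*}
Now use $M^*M\doteq\mu(s,Z,\sigma)^{-1}$ and the surjectivity of $\ell_s$.
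\end{proof}

\subsection{Proof of Theorem B}

Put $\Gamma(s)=C(s,\cZ,\sigma)/C(s,\cZ,\one)$, and define $\Gamma^*(s)$ in the same way from $\cZ^*$. Divide \eqref{first}, at $s+h$, and Corollary \ref{second} by the same identities for $\sigma=\one$. The constants and $\mu'$ cancel. By \eqref{mult} we get
\begin{align}
\Gamma(s+h)\,\Gamma^*(-s-h)&=\prod_{i=1}^{k}\rho\bigl(s-\half+\tfrac ik\bigr),\label{one}\\
\Gamma(s-h)\,\Gamma^*(-s-h)&=\prod_{i=0}^{k}\rho\bigl(s-\half+\tfrac ik\bigr).\label{two}
\end{align}
Hence $\Gamma(s-h)=\rho(s-\half)\Gamma(s+h)$. Write $\bg(s)=\Gamma(s+\half-h)$ and $\bg^*(s)=\Gamma^*(s+\half-h)$ for the factors \eqref{defgamma} of $\tau$ and $\tau^*$. We have shown that
\begin{equation}\label{difference}
\bg(s)=\rho(s)\,\bg\bigl(s+\tfrac1k\bigr).
\end{equation}

The function $\rho$ is a scalar. So the quotient of two non-zero matrix entries of $\bg(s)$ is a rational function of $q^{-s}$ which is invariant under $s\mapsto s+\frac1k$. Such a function is constant. Since $\bg(s)$ is invertible for general $s$ by \eqref{one}, this proves (1). The same remark shows that \eqref{difference} determines the scalar function $\gamma$ up to a constant.

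Put $t=s-\half+\frac1k$ in \eqref{one}. By \eqref{difference} the product on the right telescopes, and we obtain
$$\bg(t)\,\bg^*\bigl(\tfrac1k-(t+1)\bigr)=\bg(t)\,\bg(t+1)^{-1}.$$
This is (2). In particular $\bg^*(-s)=\bg(s+\frac1k)^{-1}$, and (3) follows from \eqref{difference}. \qed

\section{Irreducibility theorems}\label{irr}

We prove Theorem C. Put $\pi=\tau_1\otimes\dots\otimes\tau_t\otimes\sigma$. Let $W(\pi)$ be its stabilizer in the relative Weyl group. Let $W''(\pi)$ be the subgroup generated by the reflections in $W(\pi)$ whose rank one Plancherel measure vanishes at $\pi$. The Knapp-Stein dimension theorem, proved for finite central covers by Luo, \cite{Lu}, states that the commuting algebra of the induced representation has dimension $[W(\pi):W''(\pi)]$.

Replacing some $\tau_i$ by $\tau_i^*$, we may assume that $\tau_i\simeq\tau_j^*$ implies $\tau_i\simeq\tau_j$. Then $W(\pi)$ is a product over the isomorphism classes $\tau$ among the $\tau_i$. The factor of $\tau$ is a symmetric group if $\tau\not\simeq\tau^*$, and a group of signed permutations if $\tau\simeq\tau^*$.

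By (Z1), $\tau\times\tau$ is irreducible. So, by the same dimension theorem, the reflections in $W(\pi)$ that move two blocks lie in $W''(\pi)$. They generate the whole factor in the first case, and its subgroup of even sign changes in the second. Thus the induced representation is reducible if and only if, for some $i$, $\tau_i\simeq\tau_i^*$ and $\mu(0,\tau_i,\sigma)\ne0$. For such $\tau_i$, Theorem B(3) shows that $\mu(s,\tau_i,\sigma)$ and $\gamma(\sigma\times\tau_i,s)^2\mu(s,\tau_i,\one)$ have the same order at $s=0$. This proves the first part.

For the second part we use the description of the rank one Plancherel measure of a cover in \cite{FS} and \cite{He}. If $\tau\simeq\tau^*$, there is a unique $a\ge0$ at which $\tau\nu^a\rtimes\sigma$ reduces, and the divisor of $\mu(s,\tau,\sigma)$ on the real line is $2[0]-[a]-[-a]$. By Theorem B(3), the real divisor of $\gamma(\sigma\times\tau,s)/\gamma(\sigma\times\tau,s+\frac1k)$ is therefore
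$$[b]+[-b]-[a]-[-a].$$
A rational function of $q^{-s}$ has finitely many real zeros and poles. So this divisor has degree zero on each coset of $\frac1k\Z$, and $a\equiv\pm b\pmod{\frac1k\Z}$. \qed

\end{document}
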